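\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\title[Sharp dependence on complexity in global MT in $\mathbb R^2$]{The Sharp Dependence on Complexity in the Global Mizohata--Takeuchi Inequality in $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Br}{Br}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{abstract}
Let $E$ be the extension operator of a $C^2$ uniformly convex plane curve, and let $U$ be an open set whose boundary lies on an algebraic curve of degree $D$. We prove the global Mizohata--Takeuchi inequality for $1_U$ with constant $C_\eps D^{2/3+\eps}$, and show that the exponent $2/3$ is best possible. For a sum of $N$ indicator functions of bounded complexity, the sharp power is $N^{1/3}$. We also prove, up to $D^\eps$, the estimate that the Mizohata--Takeuchi conjecture would give together with B\'ezout's theorem. None of the constants depends on the size of the sets.
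\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
Let $\gamma\in C^2([-1,1])$ satisfy $1\le\gamma''\le2$, and let
\[
Ef(x,t):=\int e^{i(x\xi+t\gamma(\xi))}f(\xi)\,d\xi,\qquad f\in L^2([-1,1]).
\]
For a weight $w\ge0$ on $\R^2$, let $\|Xw\|_\infty$ be the supremum of its integrals over lines. The global Mizohata--Takeuchi conjecture predicted that
\begin{equation}\label{MT}
\int|Ef|^2w\lesssim\|Xw\|_\infty\|f\|_2^2 .
\end{equation}
Cairo \cite{Cai} showed that this is false. Hao, Wang and Zhang \cite{HWZ} showed that it is true for the indicator function of a semialgebraic set, with an unspecified constant depending on the complexity. We determine how fast this constant grows.

We say that an open set $U\subset\R^2$ has \emph{degree} at most $D$ if $\partial U$ lies in the zero set of a nonzero polynomial of degree at most $D$. An open set of complexity $k$ in the sense of \cite{HWZ} has degree at most $k$. Put $L_U:=\|X1_U\|_\infty$, and let $\ell_U$ be the supremum of the lengths of the segments contained in $U$.

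\begin{theorem}[Main Theorem]\label{main}
If $U$ has degree at most $D$, then for every $\eps>0$,
\begin{align}
\int_U|Ef|^2&\le C_\eps D^{2/3+\eps}L_U\|f\|_2^2,\label{main1}\\
\int_U|Ef|^2&\le C_\eps D^{1+\eps}\ell_U\|f\|_2^2.\label{main2}
\end{align}
The constant depends only on $\eps$. Neither of the exponents $2/3$ and $1$ can be lowered.
\end{theorem}

B\'ezout's theorem gives $L_U\lesssim D\ell_U$. So \eqref{main2} says that the consequence of \eqref{MT} and B\'ezout's theorem survives the failure of the conjecture, up to $D^\eps$. The estimate \eqref{main1} is a special case of the following.

\begin{theorem}\label{sums}
Let $w=\sum_j1_{U_j}$, where $U_j$ has degree at most $D_j\ge1$, and let $N=\sum_jD_j^2$. Then
\[
\int|Ef|^2w\le C_\eps N^{1/3+\eps}\|Xw\|_\infty\|f\|_2^2 .
\]
The exponent $1/3$ cannot be lowered, even for disjoint discs.
\end{theorem}

Thus, to violate \eqref{MT} by a factor $\Lambda$ with a sum of indicators of rectangles, discs and annuli, one needs $\Lambda^{3-o(1)}$ of them, whatever their sizes and positions. Sharpness of $2/3$ and $1/3$ refers to the class of all curves with $1\le\gamma''\le2$, which is the class in \cite{HWZ}. We do not determine the best exponents for an individual curve such as the parabola.

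\subsection{Related historical background}
The conjecture comes from the Cauchy problem for Schr\"odinger equations \cite{Miz}. It holds for the sphere and radial weights \cite{BRV}; see \cite{Sha} for other classes of planar weights. For arbitrary weights supported in a disc of radius $R$, Carbery, Iliopoulou and Wang \cite{CIW} proved \eqref{MT} with a loss $R^{1/3+\eps}$. Cairo and Zhang \cite{CZ} showed that this power is sharp for $C^2$ curves; see also \cite{Fen}. Some power loss occurs for every smooth uniformly convex curve \cite{CFK}. Our theorems replace the radius by the complexity.

Wu \cite{Wu} combined refined decoupling, Furstenberg set estimates and induction on scales to prove weighted estimates in terms of the mass of the weight. For a one-dimensional Katz--Tao union $Y$ of unit discs, he bounded the squared broad $L^2(Y)$ norm of $Ef$ by $R^\eps|Y|^{4/9}\|f\|_2^2$. Zhao and Zhao \cite{ZZ} lowered the exponent to $13/31$. We use the same three tools to obtain the exponent $1/3$ under the stronger hypothesis of a bounded X-ray transform (Theorem \ref{mass}). This is one ingredient of \eqref{main1}. It is not used for \eqref{main2}.

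\subsection{Proof outline}
The first step reduces the global problem, at a cost $\log N$, to squares of side $N^{O(1)}$. Frequencies more than $(N/\|Xw\|_\infty)^{1/2}$ apart interact weakly, so we may work on one interval of that length and rescale it. The weight then splits in two. The part with steep boundary has mass $N^{O(1)}$, by a variant of the area inequality of \cite{HWZ}. The rest consists of almost horizontal bands, which may be arbitrarily long. By conservation of mass, the integral over a band depends essentially only on its two ends. On a frequency interval far from the directions determined by pairs of ends, the contributions can be ordered and they telescope. At each scale only $N^{O(1)}$ intervals are not of this kind, and the Cotlar--Stein lemma sums them.

In the local problem we use the broad--narrow method \cite{BG,Gut}. For \eqref{main2} we prove a trace estimate on algebraic curves that is linear in the degree. The induction on scales runs on a local degree, namely the normalized area of the complexified curve in a ball. Local degrees add up along transverse tubes. The use of the complex zero set to control the real one is familiar from \cite{DF}.

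For Theorem \ref{sums} we cut the weight into about $N$ thickened convex arcs. On the broad part, each arc may be spread over a disc of the same diameter. After rescaling, the resulting weight has mass at most about $N\|Xw\|_\infty$, and Theorem \ref{mass} applies.

\subsection{Organization of the paper}
Section \ref{background} collects the background and restates the upper bounds as Theorem \ref{general}. Section \ref{examples} proves sharpness. Section \ref{reduction} carries out the reduction to a local problem. Section \ref{local} solves the local problem assuming Theorem \ref{mass}, which is proved in Section \ref{masssec}.

\section{Background in algebraic geometry and Fourier analysis}\label{background}

\subsection{Notation and rescaling}
Extend $\gamma$ to $\R$ with $1\le\gamma''\le2$. All constants are uniform in $\gamma$. We call $\gamma$ \emph{normalized} if $\gamma(0)=\gamma'(0)=0$. We write $I=[-1,1]$, $z=(x,t)$ and $f_\tau=f1_\tau$, and $e_1,e_2$ for the standard basis. For a compact interval $\tau$ put
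\[
\A(w,\tau):=\sup_{\|f\|_2\le1}\int|Ef_\tau|^2w,\qquad
L(w):=\sup_{y,v}\int w(y+vt,t)\,dt\le\|Xw\|_\infty .
\]
The quantity $\A$ is monotone, subadditive and translation invariant in $w$. We also use it when $w$ is a measure.

For $\tau=[c-\theta,c+\theta]$ set
\begin{gather*}
\gamma_\tau(\xi):=\theta^{-2}\big(\gamma(c+\theta\xi)-\gamma(c)-\theta\xi\gamma'(c)\big),\\
\Lambda_\tau(x,t):=\big(\theta(x+\gamma'(c)t),\theta^2t\big),\qquad w_\tau:=\theta^{-2}w\circ\Lambda_\tau^{-1}.
\end{gather*}
Then $\gamma_\tau$ is normalized, $1\le\gamma_\tau''\le2$, and
\begin{equation}\label{rescale}
\A_\gamma(w,\tau)=\A_{\gamma_\tau}(w_\tau,I),\qquad L(w_\tau)=L(w),\qquad\|w_\tau\|_1=\theta\|w\|_1 .
\end{equation}

A \emph{weight of complexity} $N\ge2$ is a sum $w=\sum1_{U_j}$, where the $U_j$ are bounded open sets of degree at most $D_j$ and $\sum D_j^2\le N$. Let $\ell(w)$ be the supremum of $|t-t'|$ over segments $[z,z']$ contained in some $U_j$. A generic line meets $\partial U_j$ at most $D_j$ times, and line integrals of $w$ are lower semicontinuous in the line. Hence $\ell(w)\le L(w)\le\ell(w)\sum D_j$. We let $\beta(w)$ denote either
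\[
\beta(w):=\big(N\ell(w)L(w)^2\big)^{1/3},\qquad\text{or}\qquad\beta(w):=D\ell(w),
\]
the latter only when $w=1_U$, $U$ has degree at most $D$, and $N=D^2$. In both cases $L(w)\le\beta(w)$. The weight $\theta^2w_\tau$ again has complexity $N$, and $\beta(\theta^2w_\tau)=\theta^2\beta(w)$.

\begin{theorem}\label{general}
If $w$ has complexity $N$, then $\A(w,\tau)\lesssim_\eps N^\eps\beta(w)$ for every $\tau$.
\end{theorem}

Intersecting with a large disc raises each degree by at most $2$. So Theorem \ref{general} implies the upper bounds in Theorems \ref{main} and \ref{sums}.

\subsection{Cell decomposition}
A \emph{cell} is a bounded set $\{a<x<b,\ p(x)<t<q(x)\}$, where $p<q$ are analytic and $p',q'$ are monotone. Its \emph{thickness} is the function $h=q-p$. A \emph{convex arc} is an affine image of the graph of a convex function; segments are included.

\begin{lemma}\label{cells}
Let $w$ have complexity $N$. There are $O(N)$ cells $S$ with $\sum1_S\le w$ and with equality almost everywhere. For each $s>0$, the equation $h(x)=s$ has at most $N$ solutions in total, over all cells with $h\not\equiv s$.
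\end{lemma}

\begin{proof}
It suffices to treat one set $U$ with $\partial U\subset Z=\{P=0\}$, where $P$ is squarefree of degree $D$. Mark the singular points of $Z$. On the nonlinear components, also mark the inflection points and the points with vertical tangent. By B\'ezout's theorem there are $O(D^2)$ marked points, even when they are counted with their multiplicities on $Z$. From each marked point draw vertical segments up and down to the next point of $Z$. These cut $U\setminus Z$ into cells. Every cell has a marked point on its closed left side, and a point of multiplicity $m$ serves at most $m+1$ cells. This gives the count.

If $h(x)=s$, then $(x,p(x))$ is a smooth point of $Z$ that determines the cell. It satisfies $P_1(x,t)=P_2(x,t+s)=0$, where $P_1,P_2$ are the irreducible factors vanishing on the graphs of $p,q$. If these two curves coincide, then the graph of $q-s$ is a branch of $Z$ through this smooth point, so $h\equiv s$. Otherwise they meet in at most $\deg P_1\deg P_2$ points. Sum over pairs of factors.
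\end{proof}

\subsection{Localization and wave packets}
In this subsection $\gamma$ is normalized.

\begin{lemma}\label{sparse}
We have $\A(w,I)\lesssim R^{-1/2}\|w\|_1+\sup_B\A(w1_B,I)$, where $B$ runs over squares of side $R$.
\end{lemma}

\begin{proof}
Splitting $w$ in four, we may assume that it lives on $R$-separated squares of side $R$. The kernel of $w^{1/2}EE^*w^{1/2}$ is $O(w(z)^{1/2}w(z')^{1/2}|z-z'|^{-1/2})$ by van der Corput's lemma. So its part off the diagonal blocks has Hilbert--Schmidt norm $O(R^{-1/2}\|w\|_1)$.
\end{proof}

If $\widehat F$ is supported in $\{(\xi,\eta):\xi\in\tau,\ |\eta-\gamma(\xi)|\lesssim1/r\}$, then foliating this set by vertical translates of the curve gives
\begin{equation}\label{foliate}
\int|F|^2w\lesssim\A(w,\tau)\,r^{-1}\|F\|_2^2 .
\end{equation}
For a square $B$ of side $r$, let $\phi_B$ be a Schwartz function adapted to $B$, with $|\phi_B|\ge1$ on $B$ and Fourier support in the disc of radius $1/r$. We also fix an even function $\omega\sim(1+|z|)^{-10}$ with Fourier support in the unit disc.

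\begin{lemma}\label{packets}
Let $B$ have side $r\ge1$ and let $g$ be supported in $[-2,2]$. Then $\phi_BEg=\sum_TF_T$. Each $T$ has a frequency $c_T$ within $r^{-1/2}$ of the support of $g$, an axis $l_T=\{x=y_T+v_Tt\}$ with $v_T=-\gamma'(c_T)$, and a size $a_T\ge0$, such that:
\begin{enumerate}
\item $\widehat{F_T}$ is supported where $|\xi-c_T|\lesssim r^{-1/2}$ and $|\eta-\gamma(\xi)|\lesssim1/r$;
\item $|F_T(z)|\lesssim_M(1+r^{-1/2}\dist(z,l_T))^{-M}\|g\|_2$ for every $M$;
\item $\sum a_T^2\lesssim\|g\|_2^2$, and $F_\T:=\sum_{T\in\T}F_T$ satisfies $\|F_\T\|_2^2\lesssim r\sum_{T\in\T}a_T^2$ for every set $\T$.
\end{enumerate}
There are $O(r^{1/2})$ directions, and parallel axes are $\gtrsim r^{1/2}$ apart.
\end{lemma}

\begin{proof}
Take a Schwartz function $\psi\ge0$ with compact Fourier support and $\sum_k\psi(\cdot-k)=1$. Partition $\R$ into intervals $J$ of length $r^{-1/2}$ and centre $c$. For $T=(J,k)$ put $\psi_T=\psi(r^{-1/2}(x+\gamma'(c)t)-k)$, and
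\[
F_T=\psi_T\,\phi_BEg_J,\qquad a_T^2=r^{-1}\int\psi_T|\phi_BEg_J|^2 .
\]
Properties (1) and (2) are immediate. Property (3) follows from Plancherel's theorem, since a partial sum of the $\psi_T$ with fixed $J$ takes values in $[0,1]$.
\end{proof}

\section{Some examples}\label{examples}

\subsection{A grid}
Let $U$ be the union of the squares $(2j,2j+1)\times(2k,2k+1)$ with $0\le j,k<D$. It has degree at most $4D$, and $\ell_U=\sqrt2$. Let $\gamma$ be normalized and $f=1_{[0,c/D]}$ with $c$ small. Then $|Ef|\gtrsim1/D$ on $U$, so $\int_U|Ef|^2\gtrsim D\|f\|_2^2$. Hence \eqref{main2} is sharp.

\subsection{A Bohr set}
We use the idea of Cairo and Zhang \cite{CZ} of passing a convex curve through many points of a random progression of high rank. To control the degree, we need in addition that the components of the weight be well separated.

Fix a large integer $a$ and put $k=a^2$. Constants may depend on $a$. For a large integer $H$ let
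\[
R=H^{k+a},\qquad\rho=H^{k/2-2},\qquad M=\lfloor H^{k/3}\rfloor,\qquad\kappa=(100kH)^{-1}.
\]
Choose $\lambda_1,\dots,\lambda_k$ independently and uniformly in the unit disc. Put $\lambda(n)=\sum n_i\lambda_i$ for $n\in\Z^k$. With a small absolute constant $c$, let
\begin{gather*}
\mathcal B=\{z:\dist(\lambda_i\cdot z,2\pi\Z)\le3\kappa\text{ for all }i\},\\
Q_j=\{(\xi,\eta):|\xi-j/M|\le c/M,\ |\eta-\tfrac34\xi^2|\le c/M^2\},\qquad0\le j<M.
\end{gather*}
With positive probability the following three statements hold.
\begin{enumerate}
\item[(a)] The set $\mathcal B\cap\{\frac12\le|z|\le2\rho\}$ has area less than $\kappa^2$.
\item[(b)] For every unit vector $e$, only $O(H^{a+1})$ vectors $n\in[-H,H]^k$ satisfy $|\lambda(n)\cdot e|\le1/R$.
\item[(c)] For at least half of the $j$, only $O(1)$ vectors $n\in[-H,H]^k$ satisfy $\lambda(n)\in Q_j-Q_j$.
\end{enumerate}
Indeed, the expected area in (a) is $O(\rho^2H^{-k})=O(H^{-4})$. For (b), fix $e$ and $r=a+2$ linearly independent integer vectors $n$. They all satisfy $|\lambda(n)\cdot e|\le2/R$ with probability $O(R^{-r})$, since they have a nonzero integer $r\times r$ minor. Summing over the vectors and over a net of $O(RH)$ directions gives $O(H^{1-a})$. Outside this event the vectors in (b) span at most $a+1$ dimensions. In (c) the expected number of vectors is $O(1+H^kM^{-3})=O(1)$, so Markov's inequality gives (c) with probability at least $\frac12$.

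\emph{The curve.} Consider the translates $\zeta+\{\lambda(n):n\in[1,H]^k\}$ with $|\zeta|\lesssim H$. On average, $\gtrsim H^kM^{-2}H^{-2}$ of their points lie in the boxes from (c). So one translate meets $M'\gtrsim MH^{-2}$ different boxes. Adding disjoint bumps to $\frac34\xi^2$, we get a curve with $1\le\gamma''\le2$ through one such point $(\xi_j,\gamma(\xi_j))$ in each of these boxes.

\emph{The set.} The map $z\mapsto(\lambda_i\cdot z)_i\in(\R/2\pi\Z)^k$ sends a subset of $B(0,R)$ of area $\gtrsim R^2H^{-k}\ge R$ into one cube of side $\kappa$. Let $Y$ be a maximal $1$-separated subset of it, so $\#Y\gtrsim R$. By (a), $Y$ is $\rho$-separated. Hence there is a smooth function $F$, with derivatives of order $m$ of size $O_m(\rho^{-m})$, that equals $\rho^{-2}\dist(z,Y)^2$ where this is at most $\frac1{100}$ and is at least $\frac1{100}$ elsewhere. By Jackson's theorem, a polynomial $P$ of degree $D\sim HR/\rho=H^{k/2+a+3}$ approximates $F$ on $[-2R,2R]^2$ to within $O(H^{-k})<\kappa^2/(4\rho^2)$. So
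\[
U:=\{P<\kappa^2/(2\rho^2)\}\cap B(0,2R)
\]
has degree at most $D+2$ and lies between the $\frac\kappa2$- and the $\kappa$-neighbourhood of $Y$. In particular $|U|\gtrsim RH^{-2}$ and $U-U\subset\mathcal B$.

\emph{The estimate.} For $z\in\mathcal B$ and $n\in[1,H]^k$, the phase $\lambda(n)\cdot z$ is within $\frac3{100}$ of $2\pi\Z$. So (b) gives
\[
L_U\lesssim\sup_eH^{-2k}\int_{|s|\le3R}\Big|\sum_{n\in[1,H]^k}e^{is\lambda(n)\cdot e}\Big|^2ds\lesssim RH^{-k}H^{a+1}=H^{2a+1}.
\]
Fix $z_0\in Y$, and let $f(\xi)=e^{-iz_0\cdot(\xi,\gamma(\xi))}$ on the intervals $|\xi-\xi_j|\le c/R$ and $f=0$ elsewhere. Then $\|f\|_2^2\sim M'/R$ and $|Ef|\gtrsim M'/R$ on $U$. Therefore
\[
\int_U|Ef|^2\gtrsim H^{k/3-2a-5}L_U\|f\|_2^2 .
\]
Letting $a\to\infty$ shows that \eqref{main1} is sharp. The same computation applies to the $\kappa$-neighbourhood of $Y$, which consists of $O(D^2)$ disjoint discs. So Theorem \ref{sums} is sharp too.

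\section{Reduction to weights of small mass}\label{reduction}

\begin{theorem}\label{reduce}
Let $w$ have complexity $N$ and put $L=L(w)$. Let $\A_0$ be the supremum of $\A(w',\tau)$ over all intervals $\tau$ and all $0\le w'\le w$ with $|\tau|\,\|w'\|_1\le N^8L$. Then $\A(w,\tau)\lesssim(L+\A_0)\log N$ for every $\tau$.
\end{theorem}

The statement is invariant under $w\mapsto\theta^2w_\tau$, so in this section we assume $L=N$.

\subsection{Integrals over flat arcs}
As in \cite{HWZ}, write $\varphi(\xi,\eta)=\frac{\gamma(\xi)-\gamma(\eta)}{\xi-\eta}$. Both partial derivatives of $\varphi$ lie in $[\frac12,1]$. The quadratic form $f\mapsto|Ef(z)|^2$ has kernel
\[
k_z(\xi,\eta)=e^{i(\xi-\eta)(x+t\varphi(\xi,\eta))}.
\]
The mass to the right of $z$ is
\[
\Pi_z(f):=\int_0^\infty|Ef(z+se_1)|^2ds\in[0,2\pi\|f\|_2^2].
\]

\begin{lemma}\label{arc}
Let $f$ be supported in $[c-\theta,c+\theta]$ and put $y=x+\gamma'(c)t$. Let $\Gamma$ be a convex arc from $z$ to $z'$ along which $\theta|dt|\le\delta\,dy$, where $0<\delta\le\frac1{10}$. Then
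\[
\int_\Gamma|Ef|^2dy=\Pi_z(f)-\Pi_{z'}(f)+O(\delta)\|f\|_2^2 .
\]
In particular, the left side is $O(\|f\|_2^2)$.
\end{lemma}

\begin{proof}
After rescaling, $\gamma$ is normalized, the interval is $I$, and $\Gamma$ is a graph $t=p(x)$ with $p'$ monotone and $|p'|\le\delta$. The form $\Pi_z-\Pi_{z'}$ has kernel $(k_{z'}-k_z)/(i(\xi-\eta))$. Along $\Gamma$ we have $dk=i(\xi-\eta)(1+p'\varphi)k\,dx$. Put $m_s=(1+s\varphi)^{-1}-1$. The error term then has kernel
\[
\frac1{i(\xi-\eta)}\int_\Gamma m_{p'}\,dk
=\frac1{i(\xi-\eta)}\Big(\big[m_{p'}k\big]_z^{z'}-\int_\Gamma k\,(\partial_sm)_{p'}\,dp'\Big).
\]
On $I^2$, the $C^1$ norms of $m_s$ and $\partial_sm_s$ are $O(\delta)$ and $O(1)$. For $m\in C^1(I^2)$, the kernel $mk_z/(\xi-\eta)$ is $m(\xi,\xi)$ times that of a modulated Hilbert transform, plus a bounded kernel. So its operator has norm $O(\|m\|_{C^1})$. Since $\int|dp'|\le2\delta$, the lemma follows.
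\end{proof}

\subsection{Off diagonal estimate}
We use a Whitney decomposition as in \cite{TVV}. Two dyadic intervals of length $\theta$ are \emph{near} if their distance is at most $100\theta$. They are \emph{related} if they are not near but their parents are.

\begin{lemma}\label{offdiag}
If $\tau,\tau'$ are related and have length $\theta$, then
\[
\Big|\int Ef_\tau\overline{Ef_{\tau'}}\,w\Big|\lesssim N\theta^{-2}\|f_\tau\|_2\|f_{\tau'}\|_2 .
\]
\end{lemma}

\begin{proof}
By rescaling we may take $\theta=1$; the normalization $L=N$ is not used here. By Lemma \ref{cells} and Green's theorem, the kernel $\int k_zw\,dz$ is a sum of $O(N)$ terms
\[
\frac1{i(\xi-\eta)}\int_\Gamma k\,dt,
\]
with $\Gamma$ a convex arc. We show that each has norm $O(1)$ on $\tau\times\tau'$. Let $c,c'$ be the centres and $m=\varphi(c,c')$. Then $|\varphi-m|\le1$ on $\tau\times\tau'$, while $\gamma'(c)$ and $\gamma'(c')$ differ from $m$ by at least $50$. After cutting $\Gamma$ into at most three pieces, one of two cases holds along it.

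If $|dx+m\,dt|\ge2|dt|$, then $dt/(dx+\varphi\,dt)$ is monotone and bounded by $1$. Integration by parts shows that the kernel is bounded.

If $|dx+m\,dt|\le2|dt|$, then Lemma \ref{arc} gives $\int_\Gamma|Eg|^2|dt|\lesssim\|g\|_2^2$ for $g$ supported in $\tau$ or in $\tau'$. Expand $1/(\xi-\eta)$ on $\tau\times\tau'$ in an absolutely convergent Fourier series and apply Cauchy--Schwarz.
\end{proof}

The related pairs with $\theta\ge1$ and the near pairs with $\theta=1$ partition $\R^2$. The former contribute $O(N)\|f\|_2^2=O(L)\|f\|_2^2$. By Cauchy--Schwarz, the latter contribute $O(\sup_{|\tau|=1}\A(w,\tau))\|f\|_2^2$. After a shear, it remains to bound $\A(w,I)$ for normalized $\gamma$.

\subsection{Steep cells}
Put $\delta=N^{-6}$. Cut the cells of Lemma \ref{cells} where $p'$ or $q'$ crosses $\pm\delta$. There are still $O(N)$ cells. A cell is \emph{flat} if $|p'|,|q'|\le\delta$ on it, and \emph{steep} otherwise. The next lemma adapts the area inequality of \cite{HWZ}. It shows that the steep cells contribute $O(\A_0)$.

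\begin{lemma}
The steep cells have total area $O(NL^2/\delta)=O(N^8L)$.
\end{lemma}

\begin{proof}
By symmetry consider cells with $p'\ge\delta$. The lower boundary is $x=r(t)$, with $r'$ monotone and $0<r'\le1/\delta$. For dyadic $s\le L$, the sets $\{t:s<h(r(t))\le2s\}$ consist of $O(N)$ intervals in total. Cut these into intervals $J$ of length $2L$ and $O(N)$ shorter ones. The area above the shorter ones is $O(NsL/\delta)$, which sums over $s$ to $O(NL^2/\delta)$.

Let $M$ and $o$ be the supremum and the oscillation of $r'$ on $J$. We claim that $sM\le8Lo$. Otherwise $o<M/8$, and the chord joining the ends of the arc over $J$ stays within vertical distance $Lo/(M-o)<s/2$ of that arc. Raised by $s/2$, the chord lies in the cell and has height $2L$, which is impossible. So the area above this arc is at most $4sLM\le32L^2o$. Within one cell the intervals $J$ are disjoint, so the numbers $o$ sum to at most $1/\delta$.
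\end{proof}

\subsection{Flat cells}
In a flat cell, the part where $t\ge p+\lfloor h\rfloor$ lies in $\{q-1<t<q\}$. By Lemma \ref{arc} these parts contribute $O(N)=O(L)$ in total. Since $h\le L=N$, Lemma \ref{cells} shows that the rest consists of $V=O(N^2)$ \emph{bands}
\[
S_i=\{a_i<x<b_i,\ p_i(x)<t<p_i(x)+h_i\},
\]
with constant $h_i\le L$. Let $z_i,z_i'$ be the left and right ends of the graph of $p_i$. By Lemma \ref{arc}, for $f$ supported in $I$,
\begin{equation}\label{band}
\int_{S_i}|Ef|^2=\int_0^{h_i}\big(\Pi_{z_i+se_2}(f)-\Pi_{z_i'+se_2}(f)\big)ds+O(L\delta)\|f\|_2^2 .
\end{equation}
Let $T$ denote both the form $\sum_i\int_{S_i}|Ef|^2$ and its operator on $L^2(I)$. We must show that $\|T\|\lesssim(L+\A_0)\log N$.

Let $\Xi$ be the set of $\xi\in\R$ for which $x+\gamma'(\xi)t$ takes the same value at two distinct points among the $z_i,z_i'$. Then $\#\Xi=O(N^4)$. Put
\[
\rho(\xi)=\delta\min\{1,\dist(\xi,\Xi)\}.
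\]

\begin{lemma}\label{good}
If $c\in I$, $0<\theta\le\rho(c)$, and $f$ is supported in $I\cap[c-\theta,c+\theta]$, then $T(f)\lesssim L\|f\|_2^2$.
\end{lemma}

\begin{proof}
Let $\|f\|_2=1$. For $0\le s\le L$ we have
\[
\Pi_{z+se_2}(f)=\Pi_z(e^{is(\gamma-\gamma(c))}f)=\Pi_z(f)+O(L\delta).
\]
List the distinct points among the $z_i,z_i'$ as $\zeta_1,\zeta_2,\dots$, so that the values $y_j$ of $y=x+\gamma'(c)t$ increase. Each $z_i$ precedes $z_i'$. So \eqref{band} gives
\[
T(f)=\sum_jG_j\big(\Pi_{\zeta_j}(f)-\Pi_{\zeta_{j+1}}(f)\big)+O(VL^2\delta),
\]
where $G_j\le VL$ is the sum of the $h_i$ with $y(z_i)\le y_j<y(z_i')$.

Along the segment $[\zeta_j,\zeta_{j+1}]$ we have $\theta|dt|\le\delta\,dy$, by the definition of $\Xi$ and because $\gamma''\ge1$. Hence Lemma \ref{arc} gives
\[
\Pi_{\zeta_j}(f)-\Pi_{\zeta_{j+1}}(f)=m_j+O(\delta),\qquad0\le m_j\le2\theta(y_{j+1}-y_j).
\]
Telescoping gives $\sum m_j\lesssim1$. If $y_{j+1}-y_j\le4L$, then $G_jm_j\lesssim VL^2\delta$. Otherwise the line $y=\frac12(y_j+y_{j+1})$ crosses each band counted in $G_j$ from bottom to top, as $|\gamma'(c)|\le2$. It spends time at least $h_i/2$ in $S_i$, so $G_j\le2L$. Altogether $T(f)\lesssim L+V^2L^2\delta\lesssim L$.
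\end{proof}

Take an even bump $\chi$ that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$. For $k\ge0$, define $T_{\ge k}$ by multiplying the kernel of $T$ by $\chi(2^k(\xi-\eta))$, and let $T_k=T_{\ge k}-T_{\ge k+1}$. These operations average the form over the modulations $e^{is\xi}f$, against measures of bounded mass.

\begin{lemma}\label{onescale}
We have $\|T_k\|\lesssim L+\A_0$.
\end{lemma}

\begin{proof}
The operator $T_k$ is self-adjoint, and its kernel lives on $|\xi-\eta|\le3\cdot2^{-k}$. So it suffices to bound $T_k(f)$ when $\|f\|_2=1$ and $f$ is supported in $I\cap\tau$, where $\tau$ has centre in $I$ and half-length $\theta=4\cdot2^{-k}$. Put $H=|Ef|^2*(\theta^3\omega\circ\Lambda_\tau)$. Then $|Ef|^2\lesssim H$, by the Fourier support of $|Ef|^2$, and $H(z+z')\lesssim(1+|\Lambda_\tau z'|)^{10}H(z)$.

A band with $b_i-a_i\le2/\theta$ therefore contributes $O(\int_{S_i}H)$. For a longer band we use \eqref{band}. The averaging measure for $T_k$ has mean zero, so it turns $\Pi_z(f)$ into
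\[
\int_\R|Ef(z+se_1)|^2\Psi(\theta s)\,ds=O(\theta^{-1}H(z)),
\]
with $\Psi$ a fixed Schwartz function. Thus a long band contributes $O(L\delta)$, plus a constant times the integral of $H$ over its two end pieces of width $1/\theta$.

Let $w'\le w$ be the sum of the indicators of the short bands and the end pieces. Then $\theta\|w'\|_1\le2VL$, so $\int Hw'\lesssim\A(w',\tau)\lesssim\A_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduce}]
Partition $I$, up to a null set, into the maximal dyadic intervals $J$ with $10|J|\le\inf_J\rho$. Write $|J|=2^{-k(J)}$. Since $\rho$ is $\delta$-Lipschitz, $\rho\sim|J|$ on $7J$, and the intervals $7J$ have bounded overlap. Let $\Omega_k$ be the union of the $J$ with $k(J)>k$. Then
\[
T=\sum_J1_JT_{\ge k(J)}1_{7J}+\sum_{k\ge0}\Delta_k,\qquad\Delta_k:=1_{\Omega_k}T_k .
\]
The first sum has norm $O(L)$ by Lemma \ref{good}.

Both variables of the kernel of $\Delta_k$ lie in $\Omega_k^*=\{\xi\in I:\rho(\xi)\le C2^{-k}\}$, which has measure $O(N^{10}2^{-k})$. By van der Corput's lemma on each flat arc, the kernel of $T$ is $O(VL/|\xi-\eta|)$. So $\Delta_k$ and $\Delta_k^*$ map $L^2$ to $L^\infty$ with norm $O(N^32^{k/2})$. Put $\A_1=L+\A_0\ge1$. For $k'\ge k$, restricting to $\Omega_{k'}^*$ and using Lemma \ref{onescale} gives
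\[
\|\Delta_{k'}^*\Delta_k\|+\|\Delta_{k'}\Delta_k^*\|\lesssim\A_1\min\{\A_1,N^82^{-(k'-k)/2}\}.
\]
The Cotlar--Stein lemma gives $\|\sum\Delta_k\|\lesssim\A_1\log N$.
\end{proof}

\section{The local estimates}\label{local}

\subsection{Setup and preliminary reduction}
From now on $\gamma$ is normalized.

\begin{theorem}\label{localthm}
If $w$ has complexity $N\le R$ and $B$ is a square of side $R$, then $\A(w1_B,I)\lesssim_\eps R^\eps\beta(w)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Take $w',\tau$ as in Theorem \ref{reduce}. Apply \eqref{rescale}, then Lemma \ref{sparse} with $R=N^{16}$, and then Theorem \ref{localthm}. This gives
\[
\A(w',\tau)\lesssim L(w)+\sup_B\A_{\gamma_\tau}(w_\tau1_B,I)\lesssim_\eps N^\eps\beta(w).
\]
Now apply Theorem \ref{reduce}.
\end{proof}

To prove Theorem \ref{localthm}, let $\eps$ be small and let $R$ be a large power of $2$. Implicit constants may depend on $\eps$, while $C$ is absolute. Divide $I$ into $K\sim R^{\eps^2}$ equal intervals $\tau$. With an integer $m=m(\eps)$ large enough, put
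\[
\Br f(z):=\min_{\#\mathcal E\le m}\sum_{\tau\notin\mathcal E}|Ef_\tau(z)|^2 .
\]
We will show that
\begin{equation}\label{broad}
\int_B\Br f\cdot w\lesssim R^{C\eps}\beta(w)\|f\|_2^2 .
\end{equation}
This suffices. Indeed, $|Ef|^2\le2m\sum_\tau|Ef_\tau|^2+2K\Br f$, so
\[
\A(w1_B,I)\le2m\max_\tau\A(w1_B,\tau)+O(R^{C\eps}\beta(w)).
\]
Rescaling $\tau$ divides the side of the square by at least $K/3$. After $O(\eps^{-2})$ steps the side is at most $1$, and then $\A(w1_B,I)\le2\|w1_B\|_1\le2L(w)$.

\subsection{A trace estimate for algebraic curves}
Here we prove \eqref{broad} for $w=1_U$ and $\beta(w)=D\ell(w)$. Let $P$ have degree at most $D$ and vanish on $\partial U$, and let $\mu$ be the measure $|dx|$ on the real curve $P=0$. Every point of $U$ lies at most $\ell(w)$ above a point of $\partial U$. So $1_U$ is dominated by the integral of the translates of $\mu$ by $se_2$, $0\le s\le\ell(w)$. It therefore suffices to prove the following.

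\begin{theorem}\label{trace}
For every square $B$ of side $R$, we have $\int_B\Br f\,d\mu\lesssim R^{C\eps}D\|f\|_2^2$.
\end{theorem}

The function $u=\log|P|$ is plurisubharmonic on $\C^2$. For $v\in\R$, let $\Delta_vu$ be its Laplacian along the complex lines $t\mapsto(y+vt,t)$. This is a positive measure. On each line it is $2\pi$ times the counting measure of the roots of $P$. For a square $B$ of side $r$, let $\widehat B\subset\C^2$ be the concentric ball of radius $100r$, and put
\[
d(B):=r^{-2}\int_{\widehat B}\Delta u,\qquad d(B,v):=r^{-2}\int_{\widehat B}\Delta_vu .
\]
Counting roots on lines parallel to the two axes gives $d(B)\lesssim D$. Moreover, $d(B,v)$ is the value at $(v,1)$ of a positive semidefinite quadratic form with trace $d(B)$. So for all $|v|\le5$ outside one interval of length $O(1/K)$,
\begin{equation}\label{transverse}
d(B)\le K^2d(B,v).
\end{equation}

\begin{lemma}\label{crofton}
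Let $B$ have side $r$ and centre $0$, and let $|v|\le5$. For $y\in\C$, let $n(y)$ be the number of roots of $P(y+vt,t)$ with $|t|\le r$, counted with multiplicity. The mean of $n$ over $[-r,r]$ is $O(d(B))$. Its mean over a disc of radius $\rho$ contained in $\{|y|\le8r\}$ is $O(d(B)\log(20r/\rho))$.
\end{lemma}

\begin{proof}
We may take $r=1$. Let $\chi\ge0$ be a bump supported in $|t|<2$ and equal to $1$ on $|t|\le1$. Put
\[
g(y):=\int_\C u(y+vt,t)\Delta\chi(t)\,dt=2\pi\sum_{P(y+vt,t)=0}\chi(t)\ge n(y),
\]
where $dt$ is area measure. Factors of $P$ that depend only on $y$ do not affect the integral, so $g$ extends continuously to all $y$. On the disc $|y|<10$ we have $\int g=\int\chi\Delta_vu\lesssim d(B)$. The measure $|\Delta g|$ also has mass $O(d(B))$ there, since the Laplacian of $u$ in $x$ is a positive measure bounded by $\Delta u$. Subtracting from $g$ the logarithmic potential of $\Delta g$ on this disc leaves a harmonic function of $L^1$ norm $O(d(B))$. Hence
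\[
g(y)\lesssim d(B)+\int_{|y'|<10}\log\frac{20}{|y-y'|}\,d|\Delta g|(y'),\qquad|y|<9.
\]
This holds at every such $y$, because $g$ is continuous and the right side is superharmonic. Now take means.
\end{proof}

Taking $v=0$ gives
\begin{equation}\label{length}
\mu(B)\lesssim r\,d(B).
\end{equation}

\begin{proof}[Proof of Theorem \ref{trace}]
Choose powers of two $R=r_0>r_1>\dots>r_n$ with $r_{i+1}\sim r_i^{2/3}$, stopping as soon as $r_n\le R^\eps$. Then $n\le C\log(1/\eps)$. Subdivide the given square into nested squares with these sides. Call $\tau$ \emph{exceptional} for a square if \eqref{transverse} fails for some $v\in-\gamma'(2\tau)$. Each square has at most $C$ exceptional intervals.

Let $\mu_\tau$ be the restriction of $\mu$ to the points lying in no square for which $\tau$ is exceptional. If $m\ge C(n+1)$, then
\[
\int_B\Br f\,d\mu\le\sum_\tau\int_B|Ef_\tau|^2d\mu_\tau .
\]
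Let $\tau_i$ be the $CiR^{-\eps/2}$-neighbourhood of $\tau$, so that $\tau_i\subset2\tau$. We claim that every square $B$ of side $r_i$ in the subdivision satisfies
\begin{equation}\label{induct}
\A(\mu_\tau1_B,\tau_i)\lesssim R^\eps(K^2\log R)^{n-i}d(B).
\end{equation}
The case $i=0$ proves the theorem, and the case $i=n$ follows from \eqref{length}.

Assume \eqref{induct} for $i+1$, and write $r=r_i$, $\rho=r_{i+1}$. Let $g$ be supported in $\tau_i$ and apply Lemma \ref{packets} on $B$. On a subsquare $B'$ of side $\rho$, the packets whose axes miss $2B'$ sum to $O(R^{-1}\|g\|_2)$. By \eqref{length} this error is acceptable. For the other packets, \eqref{foliate} and the inductive hypothesis bound the total contribution to $\int_B|Eg|^2d\mu_\tau$ by a constant times
\[
R^\eps(K^2\log R)^{n-i-1}\sum_Ta_T^2\sum_{B'}d(B').
\]
The inner sum is over the $B'$ for which $2B'$ meets $l_T$ and $\tau$ is not exceptional. Put the origin at the centre of $B$. The corresponding balls $\widehat{B'}$ have bounded overlap and lie in the complex tube
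\[
\widehat T=\{|x-v_Tt-y_T|\le C\rho,\ |t|\le r\},
\]
where $|y_T|\le4r$. So \eqref{transverse} and Lemma \ref{crofton} give
\[
\sum_{B'}d(B')\lesssim K^2\rho^{-2}\int_{\widehat T}\Delta_{v_T}u\lesssim K^2d(B)\log R .
\]
This proves \eqref{induct}.
\end{proof}

\subsection{General case}
We now prove \eqref{broad} with $\beta(w)=(N\ell L^2)^{1/3}$, where $\ell=\ell(w)$ and $L=L(w)$. We use the following theorem.

\begin{theorem}\label{mass}
If $w\ge0$, $L(w)\le1$ and $\|w\|_1\le M$, where $M\ge1$, then $\A(w,I)\lesssim_\eps M^{1/3+\eps}$.
\end{theorem}

Intersect each $U_j$ with a disc of radius $R$ containing $B$. This multiplies $N$ by at most $9$ and does not increase $\ell$ or $L$. Cut the cells of Lemma \ref{cells} where $h$ crosses $2^{-j}\ell$ or $|p'|$ crosses $2^j$, for $1\le2^j\le R^4$. Cut each original cell $O(K)$ more times, so that the tangent to every lower boundary turns by at most $1/K$. This gives $N'\lesssim NK\log R$ cells. Those with $h\le\ell R^{-4}$ or $|p'|\ge R^4$ have total area $O(N'\ell R^{-3})=O(\ell)$, so we may discard them.

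Sort the remaining cells into $O(\log^3R)$ classes. Within a class, $h_0\le h\le2h_0$ for one $h_0\le\ell$, and the ratio of $dx$ to arclength on the lower boundaries $\Gamma$ is comparable to one constant. Also, either all the arcs $\Gamma$ have length comparable to one number $b\ge K^2$, or they all have length at most $b:=K^2$. Fix a class, and put $\omega_b=b^{-2}\omega(\cdot/b)$ and $G=\sum_\tau|Ef_\tau|^2$. We claim that
\begin{equation}\label{spread}
\int_\Gamma\Br f\,dx\lesssim K^4\int_\Gamma G*\omega_b\,dx
\end{equation}
for these arcs and all their translates.

For the short arcs, this follows from $\Br f\le G\lesssim G*\omega\lesssim K^4G*\omega_b$. For a long arc with arclength $ds$, all but $C$ of the intervals $\tau$ satisfy $|dx+\gamma'(c_\tau)dt|\ge20K^{-1}ds$ along $\Gamma$, where $c_\tau$ is the centre. For such $\tau$, Lemma \ref{arc} gives $\A(ds|_\Gamma,2\tau)\lesssim K$. Apply \eqref{foliate} to $\phi_QEf_\tau$, where $Q\supset\Gamma$ is a square of side comparable to $b$. We get
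\[
\int_\Gamma|Ef_\tau|^2ds\lesssim Kb^{-1}\|\phi_QEf_\tau\|_2^2\lesssim K\int_\Gamma|Ef_\tau|^2*\omega_b\,ds .
\]
Since $dx/ds$ is essentially constant, \eqref{spread} follows.

Let $w_0\le w$ be the sum, over the class, of the indicators of the sets $\{p<t<p+h_0\}$. The class is dominated by $w_0$ plus one translate of it, so it suffices to treat $w_0$. Integrating \eqref{spread} over vertical translates gives
\[
\int\Br f\cdot w_0\lesssim K^4\int G\,w_1,\qquad w_1:=w_0*\omega_b .
\]
Here $L(w_1)\lesssim L$ and $\|w_1\|_1\lesssim N'\ell b$. Since $\widehat{w_1}$ is supported in the disc of radius $1/b$, frequencies more than $1/b$ apart are orthogonal in $L^2(w_1)$. Hence \eqref{rescale} and Theorem \ref{mass} give
\[
\A(w_1,I)\lesssim\sup_{|J|=1/b}\A(w_1,J)\lesssim L\Big(1+\frac{N'\ell}L\Big)^{1/3+\eps}\lesssim R^{C\eps}(N\ell L^2)^{1/3},
\]
where we used $\ell\le L\le N\ell$. This proves \eqref{broad}.

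\section{An estimate for weights of finite mass}\label{masssec}

It remains to prove Theorem \ref{mass}. We use two known theorems.

\begin{theorem}[{Refined decoupling, \cite[Theorem 4.2]{GIOW}}]\label{refined}
In Lemma \ref{packets}, let $r=R$ and $\|g\|_2\le R^{O(1)}$, and let $\T$ be a set of packets with $a_T\lesssim1$ whose axes meet $2B$. Suppose that each point of $Y\subset B$ is within $R^{1/2+\eps}$ of at most $M\ge1$ of these axes. Then
\[
\|F_\T\|_{L^6(Y)}\lesssim_\eps R^{C\eps}M^{1/3}(\#\T)^{1/6}.
\]
\end{theorem}

We have inserted the bound $\|F_T\|_6\lesssim a_T$ from Bernstein's inequality. The constant is uniform in $\gamma$. Indeed, the proof in \cite{GIOW} uses rescaling, which preserves our class of curves, and $\ell^2$ decoupling, which is uniform over it \cite{GMW,Roy}.

For a bounded set $Y\subset\R^2$, let $\mathcal H^s_\theta(Y)$ be the minimum of $\sum\operatorname{side}(Q)^s$ over covers of $Y$ by dyadic squares with sides in $[\theta,1]$. We identify the line $x=y+vt$ with the point $(y,v)$. All points and lines below lie in a fixed bounded set. Put
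\[
\Phi(s,s'):=\min\Big\{s+s',\ \frac{3s+s'}2,\ s+1\Big\}.
\]

\begin{theorem}[{Ren--Wang, \cite[Theorem 4.1]{RW}}]\label{furst}
Let $s\in(0,1]$, $s'\in[0,2]$ and $\eps>0$. There is $\eta>0$ such that the following holds for small dyadic $\theta$. Let $\mathcal L$ be a set of lines with $\mathcal H_\theta^{s'}(\mathcal L)\ge\theta^\eta$. Suppose that for every $l\in\mathcal L$, the part of $Y$ within $\theta$ of $l$ has $\mathcal H^s_\theta$-content at least $\theta^\eta$. Then $Y$ meets at least $\theta^{-\Phi(s,s')+\eps}$ dyadic $\theta$-squares.
\end{theorem}

This is the usual statement for $(\theta,s)$-sets (see also \cite[Theorem 3.6]{OPP}), combined with the discrete Frostman lemma of \cite{FO}. The case $s'=0$ is trivial.

\subsection{Extremal configurations}
Let $\mathsf C(R)$ be the best constant in
\[
\A(w,I)\le\mathsf C(R)\|w\|_1^{1/3}L(w)^{2/3},
\]
over all normalized $\gamma$ and all $w\ge0$ supported in $B=[0,R]^2$. Since $\A(w,I)\le2\|w\|_1$ and $\|w\|_1\le RL(w)$, we have $\mathsf C(R)\le2R^{2/3}$. Let
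\[
\alpha=\limsup_{R\to\infty}\frac{\log\mathsf C(R)}{\log R}\le\frac23 .
\]
By Lemma \ref{sparse} with $R=M^2$, it suffices to show that $\alpha\le0$.

Suppose that $\alpha>0$, and take near extremizers along a sequence $R\to\infty$ realizing $\alpha$. We write $\lessapprox$ and $\approx$ for relations up to factors $R^{o(1)}$ along this sequence. Normalize $L(w)=1$. We have $|Ef|^2\lesssim|Ef|^2*\omega$ and $w*\omega\lesssim1$. So we may replace $w$ by a small multiple of $w*\omega$, restricted to one of the nine squares of side $R$ in $3B$, and assume that $w\le1$ and $L(w)\le1$.

Apply Lemma \ref{packets}. Packets whose axes miss $2B$, or with $a_T\le R^{-10}\|f\|_2$, are negligible. After pigeonholing and multiplying $f$ by a constant, we obtain a set $\T$ of $O(R)$ packets with $a_T\sim1$ and
\begin{equation}\label{extremal}
\int|F_\T|^2w\gtrapprox R^\alpha W^{1/3}\#\T,\qquad W:=\|w\|_1\in[1,R].
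\end{equation}
In the other direction, let $r\le R$ and $r^{-1/2}\le\theta\le1$. Suppose that the slopes $v_T$ of $\T'\subset\T$ lie in an interval of length $O(\theta)$, and that $w'\le w$ lives on an $O(\theta r)\times r$ parallelogram with such a slope. Then \eqref{rescale}, \eqref{foliate} and the definition of $\alpha$ give
\begin{equation}\label{upper}
\int|F_{\T'}|^2w'\lessapprox(\theta^2r)^\alpha(\theta\|w'\|_1)^{1/3}\#\T' .
\end{equation}
The case $\theta=1$, $r=R$ has the following consequence. If $\T$ or $w$ is split into $R^{o(1)}$ parts, then one part still satisfies \eqref{extremal}, and its cardinality or mass is $\approx$ that of the whole. We call this a \emph{refinement}.

Choose a dyadic $\delta=R^{-1/2+o(1)}$, with the $o(1)$ tending to zero slowly. From now on we measure distances in units of $R$, and write $z\in T$ if $|x-y_T-v_Tt|\le\delta$. We may assume that $|F_T|\le R^{-10}$ off $T$, and that Theorem \ref{refined} holds for these tubes with a loss $R^{o(1)}$.

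Take $J$ dyadic scales in $[\delta,1]$ with consecutive ratios about $\delta^{1/J}$, where $J\to\infty$ slowly. Classify each point by the dyadic sizes of the masses of the $J$ dyadic squares containing it, discarding squares of mass below $R^{-10}$. Classify each $T$ in the same way, using counting measure in the plane of lines. There are $(\log R)^{O(J)}=R^{o(1)}$ classes, and we pass to a refinement in both variables. Let $n_1(\theta)$ and $n_2(\theta)$ count the dyadic $\theta$-squares meeting $Y=\{w>0\}$ and $\T$ respectively. For all dyadic $\theta\in[\delta,1]$ and all $\theta$-squares $Q$, we now have
\begin{equation}\label{uniform}
w(Q)\lessapprox W/n_1(\theta),\qquad\#(\T\cap Q)\lessapprox\#\T/n_2(\theta).
\end{equation}
Let $\sigma_i\in[0,2]$ be the largest number such that $n_i(\theta)\gtrapprox\theta^{-\sigma_i}$ uniformly in $\theta$. The pair $(w,\T)$ is fixed from here on.

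\subsection{Lower bounds for the dimensions}

\begin{lemma}\label{dimension}
We have $\sigma_1,\sigma_2\ge\frac32$.
\end{lemma}

\begin{proof}
Put $a=(\sigma_1+\alpha)/3$ and $b=(1+\sigma_2)/4$. Both lie in $(0,1)$.

Choose a refinement $\T'$ on which $\mathcal H^a_\delta(Y\cap T)$ is comparable to one number $\lambda$. For each $T\in\T'$, fix an optimal cover of $Y\cap T$ by disjoint dyadic squares. Let $\T_Q$ be the set of $T$ whose cover contains $Q$. On $Y$ we have $F_{\T'}=\sum_Q1_QF_{\T_Q}+O(R^{-8})$. Each cover has $O(\lambda\theta^{-a})$ squares of side $\theta$. By \eqref{upper} and \eqref{uniform}, these squares contribute
\[
\sum_Q\int_Q|F_{\T_Q}|^2w\lessapprox(\theta R)^\alpha(\theta^{\sigma_1}W)^{1/3}\lambda\theta^{-a}\#\T\le\lambda R^\alpha W^{1/3}\#\T .
\]
There are $O(\log R)$ scales, so \eqref{extremal} forces $\lambda\gtrapprox1$. Also $\mathcal H_\delta^{\sigma_2}(\T')\gtrapprox1$ by \eqref{uniform}. Contents only increase when $\delta$ is replaced by a larger scale. So for each fixed $\eps>0$, Theorem \ref{furst} applies at all scales $\theta\in[\delta,\delta^\eps]$. The remaining scales cost only $\delta^{2\eps}$. Hence
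\begin{equation}\label{first}
\sigma_1\ge\Phi(a,\sigma_2).
\end{equation}

Next let $\T(z)=\{T\in\T:z\in T\}$. Choose a refinement $w1_{Y'}$ on which $\mathcal H^b_\delta(\T(z))$ is comparable to one number $\lambda$, and fix optimal covers of the sets $\T(z)$. For a square $Q$ in the plane of lines, let $Y_Q$ be the set of $z\in Y'$ whose cover contains $Q$. On $Y'$ we have $F_\T=\sum_Q1_{Y_Q}F_{\T\cap Q}+O(R^{-8})$. Consider the squares of side $\theta$. Each point lies in at most $M=C\lambda\theta^{-b}$ of the sets $Y_Q$, and $Y_Q$ lies within $O(\theta)$ of any line of $Q$. By Cauchy--Schwarz, \eqref{upper}, \eqref{uniform} and H\"older's inequality, these squares contribute at most
\begin{align*}
M\sum_Q\int_{Y_Q}|F_{\T\cap Q}|^2w
&\lessapprox MR^\alpha\frac{\#\T}{n_2(\theta)}\sum_Q\big(\theta\,w(Y_Q)\big)^{1/3}\\
&\le R^\alpha\Big(\frac{M^4\theta W}{n_2(\theta)}\Big)^{1/3}\#\T
\lessapprox\lambda^{4/3}R^\alpha W^{1/3}\#\T .
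\end{align*}
Again $\lambda\gtrapprox1$, and $\mathcal H^{\sigma_1}_\delta(Y')\gtrapprox1$ by \eqref{uniform}. Exchanging points and lines in Theorem \ref{furst} gives
\begin{equation}\label{second}
\sigma_2\ge\Phi(b,\sigma_1).
\end{equation}

Since $a\ge\sigma_1/3$, \eqref{first} implies $\sigma_1\ge\min\{\sigma_2,\frac32\}$. If $\sigma_2<\frac32$, then $\sigma_1\ge\sigma_2$, $3b>\sigma_2$ and $b+1>\sigma_2$. This gives $\Phi(b,\sigma_1)>\sigma_2$, contrary to \eqref{second}.
\end{proof}

\subsection{Conclusion of the proof}
Points and lines of dimension $\frac32$ have essentially no more incidences than random ones. This is known (see \cite{FR}), and we include the short argument.

\begin{lemma}\label{incidence}
We have $\sum_{T\in\T}w(T)\lessapprox\delta W\#\T$.
\end{lemma}

\begin{proof}
Let $\mu_1,\mu_2$ be the probability measures given by $w$ and by counting measure on $\T$. Majorize $\delta^{-1}1_{[-\delta,\delta]}$ by a function with bounded Fourier transform supported in $[-1/\delta,1/\delta]$. Split this function into Littlewood--Paley pieces $\psi_\theta$ at frequency $1/\theta$, for $\delta\le\theta\le1$. It suffices to show that
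\[
\iint\psi_\theta(x-y-vt)\,d\mu_1(x,t)\,d\mu_2(y,v)\lessapprox1 .
\]
Insert smooth cutoffs in $t$ and $v$. By Plancherel's theorem in $x$ and then in $t$, the operator with this kernel has norm $O(\theta^{1/2})$ on $L^2(\R^2)$. Applying $1-\theta^2\Delta$ on both sides produces kernels of the same form. Finally, by \eqref{uniform} and Lemma \ref{dimension},
\[
\|(1-\theta^2\Delta)^{-1}\mu_i\|_2^2\lesssim\theta^{-2}\max_Q\mu_i(Q)\lessapprox\theta^{-1/2},
\]
where $Q$ runs over $\theta$-squares.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mass}]
We finish as in \cite{CIW}. Since $L(w)\le1$, we also have $w(T)\lessapprox R^{1/2}$. The geometric mean of this bound and Lemma \ref{incidence} is $\sum_Tw(T)\lessapprox W^{1/2}\#\T$. For dyadic $M\ge1$, let $Y_M$ be the set of points of $B$ with $\#\T(z)\sim M$. By H\"older's inequality, $w\le1$ and Theorem \ref{refined},
\[
\int_{Y_M}|F_\T|^2w\lessapprox\big(Mw(Y_M)\big)^{2/3}(\#\T)^{1/3}
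\lesssim\Big(\sum_Tw(T)\Big)^{2/3}(\#\T)^{1/3}\lessapprox W^{1/3}\#\T .
\]
Points in no tube contribute a negligible amount. Summing over $M$ contradicts \eqref{extremal}, since $\alpha>0$.
\end{proof}

This completes the proof of Theorem \ref{general}, and with it the proofs of Theorems \ref{main} and \ref{sums}.

\end{document}
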